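\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HN}{\mathrm{HN}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
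\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Semistable extensions on the Fargues-Fontaine curve]{An elementary construction of semistable extensions on the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hong decides when a semistable vector bundle on the Fargues-Fontaine curve is an extension of two prescribed bundles. We give a short algebraic proof that uses no diamonds, moduli spaces or dimension counts. After enlarging the coefficient field we write the extension down as a fiber product, and we return to the original field by comparing two companion matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main result}$ $

The curve of Fargues and Fontaine \cite{FF} turns many questions of $p$-adic Hodge theory into questions about vector bundles, and it underlies the work of Fargues-Scholze \cite{FS} on the local Langlands correspondence. The bundles themselves are classified, but the classification does not tell us which triples of bundles form short exact sequences. That information is needed to study the Harder-Narasimhan strata of the stack of bundles, as explained by Birkbeck-Feng-Hansen-Hong-Li-Wang-Ye \cite{BFH}, and the Newton strata of $p$-adic flag varieties, as in Chen-Tong \cite{CT}. The case of semistable outer terms was settled in \cite{BFH}, and the case of a semistable middle term by Hong \cite{Hong1}. The purpose of this article is to give a simpler proof of Hong's theorem.

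Fix an algebraically closed perfectoid field $C$ of characteristic $p$ and a nonarchimedean local field $K$ with residue field contained in $C$, for instance $K=\Q_p$. Let $X=X_K$ be the resulting Fargues-Fontaine curve. For a vector bundle $\Vcal$ on $X$, we write $\HN(\Vcal)$ for its Harder-Narasimhan polygon and call the slopes of this polygon the slopes of $\Vcal$.

\begin{thm}[{Hong \cite[Theorem 1.1.1]{Hong1}}]\label{intro theorem}
Consider vector bundles $\Dcal$, $\Ecal$, $\Fcal$ on $X$, with $\Ecal$ semistable of slope $\mu$. An exact sequence
\[ 0 \longrightarrow \Dcal \longrightarrow \Ecal \longrightarrow \Fcal \longrightarrow 0\]
exists precisely when the following hold:
\begin{enumerate}[label=(\roman*)]
\item No slope of $\Dcal$ is larger than $\mu$.
\item No slope of $\Fcal$ is smaller than $\mu$.
\item\label{polygon condition} The polygons $\HN(\Dcal\oplus\Fcal)$ and $\HN(\Ecal)$ share their endpoints, and the first lies on or above the second.
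\end{enumerate}
\end{thm}

The proof in \cite{Hong1} makes the space of extensions into a diamond and stratifies it by the middle term. For semistable $\Fcal$, it computes the dimensions of the strata with the theory of \cite{BFH} and compares them by an inequality for polygons. An induction on the number of slopes of $\Fcal$ then gives the general case. Later Hong \cite{Hong2} and Chen-Tong \cite{CT}, again building on \cite{BFH}, found an inductive criterion for arbitrary triples. To our knowledge, every earlier proof of Theorem \ref{intro theorem} depends on the dimension theory of diamonds.

Our proof is independent of these papers and works only with coherent sheaves on Dedekind schemes. Its inputs are the basic properties of the curve, the Harder-Narasimhan formalism and, in the last line, the fact that a semistable bundle is determined by its rank and degree. This last fact cannot be avoided, as it is the case $\Fcal=0$ of the theorem.

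\subsection{Outline of the proof}$ $

The task is to find an extension of $\Fcal$ by $\Dcal$ with semistable middle term. Suppose first that $\mu=0$. By modifications at the same $\deg(\Fcal)$ points, we shrink $\Fcal$ to a bundle $\Fcal'$ and enlarge $\Dcal$ to a bundle $\Dcal'$, both semistable of degree $0$. Then $\Fcal/\Fcal'$ and $\Dcal'/\Dcal$ are isomorphic to one torsion sheaf $\Tcal$. The fiber product $\Fcal\times_\Tcal\Dcal'$ is an extension of $\Fcal$ by $\Dcal$, and it is semistable because it is also an extension of $\Dcal'$ by $\Fcal'$.

In general, we can make $\mu$ equal to $0$ by passing to a finite extension $L$ of $K$ and twisting by a line bundle. This produces a class in $\Ext^1(\Fcal,\Dcal)\otimes_K L$ with semistable middle term. Our key observation, Proposition \ref{pencil}, is that on any line through such a class only finitely many middle terms fail to be semistable. Since $K$ is infinite, we can move the coordinates of the class into $K$ one at a time.

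Several ingredients have precedents. Elementary modifications are a classical way to build semistable extensions on projective curves; see Ballico-Russo \cite{BR} and Russo-Teixidor i Bigas \cite{RT}. Clearing the denominators of slopes by an unramified extension is a standard device in the classification of bundles \cite{Ked, FF}, and these covers also appear in \cite{Hong2}. Proposition \ref{pencil} is an algebraic counterpart of the semicontinuity theorem of Kedlaya-Liu \cite[Theorem 7.4.5]{KL}, although openness for the $p$-adic topology would not suffice here, as $K$ is not dense in $L$. The $n\times(n-1)$ block that appears in its proof is familiar from Kronecker's theory of matrix pencils.

\section{Preliminaries}

\subsection{The Fargues-Fontaine curve}$ $

We do not need the construction of the curve, only the properties recalled here. The local field $K$ is arbitrary, so whatever we prove for $X=X_K$ also holds for $X_L$ when $L$ is a finite extension of $K$.

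\begin{prop}[{\cite[Th\'eor\`eme 6.5.2]{FF}}]\label{curve}
The $K$-scheme $X$ is integral, separated, noetherian and regular of dimension $1$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item It has infinitely many closed points $x$, and their residue fields $k(x)$ are algebraically closed.
\item There is an isomorphism $\deg\colon\Pic(X)\to\Z$ with $\deg\Ocal(x)=1$ for every closed point $x$.
\item For a finite extension $L/K$, we have $X_L\cong X\otimes_K L$.
\end{enumerate}
\end{prop}

All subsheaves are taken to be coherent, so a subsheaf of a vector bundle is again a vector bundle. The degree $\deg(\Vcal):=\deg(\det\Vcal)$ is additive in short exact sequences, and a subsheaf $\Wcal\subseteq\Vcal$ of full rank has degree $\deg(\Vcal)-\mathrm{length}(\Vcal/\Wcal)$. For $\Vcal\neq0$ we put $\mu(\Vcal):=\deg(\Vcal)/\rk(\Vcal)$. A bundle $\Vcal$ is \emph{semistable} if $\mu(\Wcal)\leq\mu(\Vcal)$ for all nonzero subsheaves $\Wcal$.

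We use the usual Harder-Narasimhan formalism \cite[\S5.5]{FF}. Each bundle $\Vcal$ has a unique filtration, its \emph{HN filtration}, whose graded pieces are nonzero semistable bundles of strictly decreasing slopes. These are the \emph{slopes} of $\Vcal$, and their negatives are the slopes of the dual $\Vcal^\vee$. The ranks and degrees of the steps of the filtration give the vertices of the concave polygon $\HN(\Vcal)$, and the point $(\rk(\Wcal),\deg(\Wcal))$ lies on or below this polygon for every subsheaf $\Wcal$. The zero bundle is semistable and has no slopes.

\begin{lemma}\label{pullback}
Let $L/K$ be unramified of degree $h$, and let $\pi\colon X_L\to X$ be the projection. Then $\pi^*$ multiplies the degree and all the slopes of a vector bundle by $h$. In particular, $\Vcal$ is semistable if and only if $\pi^*\Vcal$ is.
\end{lemma}

\begin{proof}
Every closed point of $X$ has $h$ preimages under the \'etale map $\pi$, because its residue field is algebraically closed. Thus $\pi^*$ multiplies degrees by $h$. By uniqueness, the HN filtration of $\pi^*\Vcal$ is stable under $\Gal(L/K)$, so it descends to a filtration of $\Vcal$. The graded pieces of the latter are semistable, as a destabilizing subsheaf would remain destabilizing on $X_L$. It is therefore the HN filtration of $\Vcal$.
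\end{proof}

From the classification of vector bundles, which in another language goes back to Hartl-Pink \cite{HP} and Kedlaya \cite{Ked}, we need only the following statement.

\begin{thm}[{\cite[Th\'eor\`eme 8.2.10]{FF}}]\label{classification}
Two semistable vector bundles on $X$ with the same rank and degree are isomorphic.
\end{thm}

\subsection{Heights and extension classes}$ $

\begin{defn}
The \emph{height} $\hgt(\Vcal)$ of a vector bundle $\Vcal$ is the largest degree of a subsheaf of $\Vcal$. It is a nonnegative integer, equal to the largest $y$-coordinate on $\HN(\Vcal)$.
\end{defn}

\begin{lemma}\label{height}
Let $\Vcal$ be a vector bundle on $X$.
\begin{enumerate}[label=(\arabic*)]
\item All slopes of $\Vcal$ are nonnegative if and only if $\hgt(\Vcal)=\deg(\Vcal)$.
\item If $\deg(\Vcal)=0$, then $\Vcal$ is semistable if and only if $\hgt(\Vcal)=0$.
\item For an exact sequence $0\to\Vcal'\to\Vcal\to\Vcal''\to0$ of vector bundles, we have
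\[\hgt(\Vcal')\leq\hgt(\Vcal)\leq\hgt(\Vcal')+\hgt(\Vcal''),\]
with equality on the right if the sequence splits.
\end{enumerate}
\end{lemma}

\begin{proof}
A concave polygon attains its maximum at the right endpoint exactly when its slopes are nonnegative, which gives (1). Statement (2) restates the definition. In (3), the right inequality holds because a subsheaf of $\Vcal$ is an extension of a subsheaf of $\Vcal''$ by a subsheaf of $\Vcal'$. The remaining claims follow by viewing subsheaves of $\Vcal'$, or in the split case direct sums of subsheaves of $\Vcal'$ and $\Vcal''$, as subsheaves of $\Vcal$.
\end{proof}

\begin{defn}
Let $\Dcal$ and $\Fcal$ be vector bundles on $X$. For a class $e$ in the $K$-vector space $\Ext^1(\Fcal,\Dcal)=H^1(X,\Fcal^\vee\otimes\Dcal)$, we denote the corresponding extension by
\[0\longrightarrow\Dcal\longrightarrow\Vcal(e)\longrightarrow\Fcal\longrightarrow0.\]
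We call the class $e$ \emph{semistable} if the bundle $\Vcal(e)$ is semistable.
\end{defn}

Concretely, if $e$ is represented by a \v{C}ech cocycle $(e_{ab})$ on an affine open cover $(U_a)$, then $\Vcal(e)$ is glued from the bundles $(\Dcal\oplus\Fcal)|_{U_a}$ by the matrices
\begin{equation}\label{gluing}
\begin{pmatrix}1&e_{ab}\\0&1\end{pmatrix}.
\end{equation}

\section{Construction of semistable extensions}

\subsection{Extensions of degree zero}$ $

In this subsection we treat bundles $\Dcal$ and $\Fcal$ whose degrees add up to $0$. We first construct one semistable class, and then show that a semistable class can be moved in any direction.

\begin{lemma}\label{modification}
Let $\Vcal$ be a vector bundle of degree $d$ with nonnegative slopes, and let $x_1,\dots,x_d$ be distinct closed points of $X$. Then $\Vcal$ has a semistable subsheaf $\Vcal'$ of degree $0$ with $\Vcal/\Vcal'\simeq\bigoplus_{i=1}^d k(x_i)$.
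\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$, take $\Vcal'=\Vcal$. For $d>0$, the first step $\Acal$ of the HN filtration of $\Vcal$ is semistable of positive slope. As $\Vcal/\Acal$ is locally free, we can choose a surjection $\Vcal\to k(x_d)$ that is nonzero on $\Acal$. Its kernel $\Vcal_1$ has degree $d-1$.

Let $\Wcal$ be a subsheaf of $\Vcal_1$. Then $\Wcal\cap\Acal\neq\Acal$, and hence $\deg(\Wcal\cap\Acal)<\deg(\Acal)$. Indeed, this is clear if the ranks agree, and otherwise it follows from $\deg(\Wcal\cap\Acal)\leq\mu(\Acal)\rk(\Wcal\cap\Acal)$. Since $\hgt(\Vcal)=d$, we get
\[\deg(\Wcal)=\deg(\Wcal+\Acal)+\deg(\Wcal\cap\Acal)-\deg(\Acal)<d.\]
Thus $\hgt(\Vcal_1)=d-1$, and $\Vcal_1$ has nonnegative slopes by Lemma \ref{height}. The induction hypothesis for $\Vcal_1$ and $x_1,\dots,x_{d-1}$ provides $\Vcal'\subseteq\Vcal_1$. The quotient $\Vcal/\Vcal'$ has the stated form because the points are distinct.
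\end{proof}

\begin{prop}\label{degree zero}
Suppose that $\Dcal$ has nonpositive slopes, $\Fcal$ has nonnegative slopes, and $\deg(\Dcal)+\deg(\Fcal)=0$. Then $\Ext^1(\Fcal,\Dcal)$ contains a semistable class.
\end{prop}

\begin{proof}
Choose $d=\deg(\Fcal)$ distinct closed points $x_i$ and put $\Tcal:=\bigoplus_{i=1}^d k(x_i)$. Lemma \ref{modification} gives semistable subsheaves $\Fcal'\subseteq\Fcal$ and $\Gcal\subseteq\Dcal^\vee$ of degree $0$, both with quotient $\Tcal$. The bundle $\Dcal':=\Gcal^\vee$ is also semistable of degree $0$, and it contains $\Dcal$ with quotient $\mathcal{E}xt^1(\Tcal,\Ocal_X)\simeq\Tcal$. So we have surjections $\Fcal\to\Tcal$ and $\Dcal'\to\Tcal$ with kernels $\Fcal'$ and $\Dcal$. The two projections of the fiber product $\Vcal:=\Fcal\times_\Tcal\Dcal'$ give exact sequences
\[0\longrightarrow\Dcal\longrightarrow\Vcal\longrightarrow\Fcal\longrightarrow0
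\qquad\text{and}\qquad
0\longrightarrow\Fcal'\longrightarrow\Vcal\longrightarrow\Dcal'\longrightarrow0.\]
By the second sequence and Lemma \ref{height}, the bundle $\Vcal$ is semistable. The first sequence is then the required extension.
\end{proof}

\begin{prop}\label{pencil}
Suppose that $\deg(\Dcal)+\deg(\Fcal)=0$, and let $e,f\in\Ext^1(\Fcal,\Dcal)$ with $e$ semistable. Then $e+tf$ is semistable for all but at most $\hgt(\Fcal)$ values of $t\in K$.
\end{prop}

\begin{proof}
Let $t_1,\dots,t_n\in K$, with $n\geq1$, be distinct elements such that no $e+t_if$ is semistable. We have to show that $n\leq\hgt(\Fcal)$.

An element of $\Ext^1(\Fcal^{\oplus n},\Dcal^{\oplus n})$ is an $n\times n$ matrix with entries in $\Ext^1(\Fcal,\Dcal)$, whose columns correspond to the copies of $\Fcal$. For an $n\times n$ matrix $A$ over $K$, the matrix $eI+fA$ therefore defines an extension
\[0\longrightarrow\Dcal^{\oplus n}\longrightarrow\Vcal_A\longrightarrow\Fcal^{\oplus n}\longrightarrow0.\]
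Three properties can be read off from the gluing matrices \eqref{gluing}:
\begin{enumerate}[label=(\alph*)]
\item For $g\in\GL_n(K)$, the action of $g$ on $\Dcal^{\oplus n}$ and $\Fcal^{\oplus n}$ induces an isomorphism $\Vcal_A\simeq\Vcal_{gAg^{-1}}$.
\item If $A$ is triangular with diagonal entries $a_i$, then $\Vcal_A$ has a filtration with graded pieces $\Vcal(e+a_if)$. If $A$ is diagonal, then $\Vcal_A$ is their direct sum.
\item The preimage of $\Fcal^{\oplus(n-1)}\oplus0$ in $\Vcal_A$ depends, up to isomorphism, only on the first $n-1$ columns of $A$.
\end{enumerate}

Let $M$ and $N$ be the companion matrices of the polynomials $\prod_i(T-t_i)$ and $T^n$. In other words, they represent multiplication by $T$ modulo these polynomials in the basis $1,T,\dots,T^{n-1}$.

The matrix $M$ is conjugate to $\mathrm{diag}(t_1,\dots,t_n)$, so $\Vcal_M\simeq\bigoplus_i\Vcal(e+t_if)$. Each summand has degree $0$ and is not semistable, so $\hgt(\Vcal_M)\geq n$ by Lemma \ref{height}. The matrix $N$ is triangular with zero diagonal, so $\Vcal_N$ is an iterated extension of copies of $\Vcal(e)$, and $\hgt(\Vcal_N)=0$.

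Now $M$ and $N$ have the same first $n-1$ columns. By (c), there is a bundle $\Ucal$ that embeds into both $\Vcal_M$ and $\Vcal_N$ with quotient $\Fcal$. Lemma \ref{height} yields
\[n\leq\hgt(\Vcal_M)\leq\hgt(\Ucal)+\hgt(\Fcal)\leq\hgt(\Vcal_N)+\hgt(\Fcal)=\hgt(\Fcal).\qedhere\]
\end{proof}

\subsection{Main theorem}$ $

When $\Ecal$ is semistable, $\HN(\Ecal)$ is a line segment. A concave polygon always lies on or above the segment between its endpoints, so condition \ref{polygon condition} of Theorem \ref{intro theorem} says just that $\Dcal\oplus\Fcal$ and $\Ecal$ have equal rank and degree. Theorem \ref{intro theorem} is thus equivalent to the following statement.

\begin{thm}\label{main theorem}
Consider vector bundles $\Dcal$, $\Ecal$, $\Fcal$ on $X$, with $\Ecal$ semistable of slope $\mu$. Then $\Ecal$ is an extension of $\Fcal$ by $\Dcal$ if and only if the slopes of $\Dcal$ are at most $\mu$, the slopes of $\Fcal$ are at least $\mu$, and $\Dcal\oplus\Fcal$ has the same rank and degree as $\Ecal$.
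\end{thm}

\begin{proof}
Given such an extension, the conditions on slopes follow from the inclusions $\Dcal\subseteq\Ecal$ and $\Fcal^\vee\subseteq\Ecal^\vee$ into semistable bundles. The last condition follows from the additivity of rank and degree.

Conversely, assume the three conditions. Let $L/K$ be unramified of degree $h:=\rk(\Ecal)$, let $\pi\colon X_L\to X$ be the projection, and let $\Lcal$ be a line bundle on $X_L$ of degree $-\deg(\Ecal)$. For a vector bundle $\Vcal$ on $X$, put
\[\widetilde{\Vcal}:=\pi^*\Vcal\otimes\Lcal.\]
By Lemma \ref{pullback}, this exact functor replaces each slope $\lambda$ by $h(\lambda-\mu)$. Hence $\widetilde{\Dcal}$ has nonpositive slopes and $\widetilde{\Fcal}$ has nonnegative slopes. Their degrees add up to $h\deg(\Ecal)+h\deg(\Lcal)=0$. Flat base change gives
\[\Ext^1(\widetilde{\Fcal},\widetilde{\Dcal})=H^1\big(X_L,\pi^*(\Fcal^\vee\otimes\Dcal)\big)=\Ext^1(\Fcal,\Dcal)\otimes_KL,\]
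where the class $e\otimes1$ has middle term $\widetilde{\Vcal(e)}$.

By Proposition \ref{degree zero} for $X_L$, this space contains a semistable class
\[e_1\otimes a_1+\dots+e_m\otimes a_m\qquad\text{with } e_i\in\Ext^1(\Fcal,\Dcal)\text{ and }a_i\in L.\]
By Proposition \ref{pencil} for $X_L$, with $f=e_1\otimes1$, the class stays semistable when $a_1$ is replaced by any element of $L$ outside a finite set. As $K$ is infinite, we may take this element in $K$. Doing the same for $a_2,\dots,a_m$ in turn, we arrive at a semistable class of the form $e\otimes1$ with $e\in\Ext^1(\Fcal,\Dcal)$.

By Lemma \ref{pullback}, the extension $\Vcal(e)$ of $\Fcal$ by $\Dcal$ is semistable. It has the rank and degree of $\Ecal$, so it is isomorphic to $\Ecal$ by Theorem \ref{classification}.
\end{proof}

\begin{remark}
In \cite[\S1.1]{BFH}, the reader is challenged to construct without diamonds an exact sequence
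\[0\longrightarrow\Ocal(-\tfrac12)^{\oplus2}\longrightarrow\Ocal(\tfrac13)\oplus\Ocal(\tfrac65)\longrightarrow\Ocal(\tfrac94)\longrightarrow0,\]
where $\Ocal(d/r)$ denotes the stable bundle of rank $r$ and degree $d$. Although the middle term is not semistable, our argument supplies such a construction. Theorem \ref{main theorem} gives exact sequences
\[0\to\Ocal(-3)\to\Ocal(\tfrac65)\to\Ocal(\tfrac94)\to0
\qquad\text{and}\qquad
0\to\Ocal(-3)\to\Ocal(-\tfrac12)^{\oplus2}\to\Ocal(\tfrac13)\to0.\]
The pushout of the two maps out of $\Ocal(-3)$ is an extension of $\Ocal(\frac94)$ by $\Ocal(-\frac12)^{\oplus2}$. It is also an extension of $\Ocal(\frac13)$ by $\Ocal(\frac65)$, and this one splits because $\Ext^1(\Ocal(\lambda),\Ocal(\lambda'))=0$ for $\lambda\leq\lambda'$ \cite[Proposition 5.6.23]{FF}.
\end{remark}

\end{document}
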